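# The Greenberg–Benois $\mathcal L$-invariant and Tate duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Benois's $\mathcal L$-invariant of a semistable $p$-adic representation is well defined, is the product of a local and a global factor, and specializes to the invariants of Greenberg and of Fontaine–Mazur. The proof expresses it as a quotient of two determinants of Tate pairings and requires no computation in the Robba ring.

**Table of contents**

Introduction

§1. Extensions of filtered $(\varphi,N)$-modules
- 1.1. Preliminaries
- 1.2. Semistable classes
- 1.3. A reciprocity formula

§2. The $\mathcal L$-invariant
- 2.1. Statement of the theorem
- 2.2. Proof of the theorem

## Introduction

**0.1.** Let $f$ be a newform of weight $2k$ and trivial character whose level is exactly divisible by $p$, and suppose that $U_pf=p^{k-1}f$. The $p$-adic $L$-function of $f$ then has a trivial zero at $s=k$. Mazur, Tate and Teitelbaum [MTT] predicted that its derivative there is the algebraic part of $L(f,k)$ times a local invariant of $f$. For an elliptic curve with Tate parameter $q$ the invariant is $\log q/\operatorname{ord}q$, and the prediction was proved by Greenberg and Stevens [GS].

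This invariant was extended in two directions. Fontaine and Mazur [Mr] read it from the Hodge filtration of $\mathbf D_{\rm st}(V_f)$, in any weight. Greenberg [G] defined it through Galois cohomology, for ordinary representations of any dimension.

Benois [Ben1] united the two constructions. To a suitable representation $V$, semistable at $p$, and an admissible submodule $D\subset\mathbf D_{\rm st}(V)$ he attaches a space $H^1(D,V)$ of global classes and two linear maps $\rho_f,\rho_c$ on it. His main result is the following.

- The map $\rho_c$ is an isomorphism, so that $\mathcal L(V,D)=\det(\rho_f\rho_c^{-1})$ is defined ([Ben1], 2.1.9).
- This number is the product of a local and a global factor (Corollary 2.1.11).
- It is Greenberg's invariant when $V$ is ordinary (Remarks 2.2.2), and the Fontaine–Mazur invariant when $V=V_f(k)$ (Proposition 2.2.4).

We use the numbering of the 2009 preprint. That text also announces, as Theorem 2.2.6, a result on Perrin-Riou's $L$-functions. It is the main theorem of the separate paper [Ben2] and is not treated here.

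**0.2.** We prove the statements above under Benois's hypotheses (Theorem 2.1.4).

The original proof works inside the $(\varphi,\Gamma)$-module of $V$. It develops the groups $H^1_f$ for non-étale modules ([Ben1], 1.4) and decomposes the exceptional subquotient into direct summands (1.5.9, 2.1.7). It then relates Colmez's explicit cocycles [Cz] to filtered modules by a long computation with power series (1.5.5–1.5.8).

We use none of these steps. A vector $a\in\mathbf D_{\rm st}(V^*(1))$ with $\varphi a=p^{-1}a$ gives two semistable classes in $H^1(\mathbb Q_p,V^*(1))$. The class $\exp(a)$ is obtained by moving the Hodge filtration of the split extension, and the class $\nu(a)$ by moving its monodromy. We show that $\rho_c$ and $\rho_f$ are the Tate pairings with these classes:
$$(\rho_c(x),a)=\langle x,\exp(a)\rangle,\qquad(\rho_f(x),a)=\langle x,\nu(a)\rangle .$$
By functoriality it suffices to check this for the trivial representation, where it is local class field theory. The rest is linear algebra. In particular, the factorization and the Fontaine–Mazur formula both come from the identity $\exp(m)=\nu(Nm)$ for $\varphi m=m$, which holds by definition.

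The results we quote are general theorems that [Ben1] also takes as given. They are Berger's functor, Liu's duality and Euler characteristic formula, and standard facts about Galois cohomology and period rings.

**0.3.** The hypotheses and the definition in 2.1 are Benois's, and they follow Greenberg's. The description of semistable extensions in 1.2 is a form of the one in [FP] and [Ne].

The closest precedent for 1.3 is the note of Pottharst ([Po], §1.3). There the class of a trianguline module of rank two is carried to $H^1(\mathbb Q_p,\mathbb Q_p(1))$ and paired with characters, as in [GS]. See also Ding ([Di], §3.1). In rank two, the relation between $\exp$ and $\nu$ underlies both Benois's comparison and its extension by Wu [Wu] to representations with maximal monodromy. Wu's proof relies on the local results of [Ben1]. For the symmetric square of an elliptic curve, Perrin-Riou [PR] defined an invariant without $(\varphi,\Gamma)$-modules.

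What we add is the pairing formula for an arbitrary pair $(V,D)$, and the deduction of the whole theorem from it.

## §1. Extensions of filtered $(\varphi,N)$-modules

### 1.1. Preliminaries

**1.1.1. Filtered modules** (see [F]). Fix a finite extension $L/\mathbb Q_p$ as the field of coefficients. A *filtered module* is a finite-dimensional $L$-vector space $X$ with an automorphism $\varphi$, an endomorphism $N$ such that $N\varphi=p\varphi N$, and a decreasing, exhaustive and separated filtration. We do not assume weak admissibility. Submodules and quotients carry the induced filtrations.

Put $\mathbf 1=\mathbf D_{\rm st}(L)$ and $\mathbf 1'=\mathbf D_{\rm st}(L(1))$. We identify $\mathbf 1'$ with $L$ by its canonical basis $t^{-1}\varepsilon$. For any $X$ put $X'=\operatorname{Hom}_L(X,\mathbf 1')$, so that $\mathbf D_{\rm st}(V)'=\mathbf D_{\rm st}(V^*(1))$. The evaluation pairing satisfies
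$$(\varphi x,\varphi x')=p^{-1}(x,x'),\qquad(Nx,x')=-(x,Nx'),\qquad\operatorname{Fil}^0X'=(\operatorname{Fil}^0X)^\perp. \tag{1}$$
Define two submodules
$$X^\sharp=X^{\varphi=1,N=0},\qquad X^\flat=(p\varphi-1)X+NX .$$
By (1) the transposes of $\varphi$ and $N$ are $(p\varphi)^{-1}$ and $-N$. Hence
$$(X^\sharp)^\perp=(X')^\flat,\qquad(X^\flat)^\perp=(X')^\sharp. \tag{2}$$

We say that $X$ satisfies **(ss)** if $X=X^{\varphi=\lambda}\oplus(\varphi-\lambda)X$ for $\lambda=1$ and for $\lambda=p^{-1}$. This property passes to $\varphi$-stable subspaces, to quotients and to $X'$. It allows eigenvectors for these two eigenvalues to be lifted from any quotient.

**Lemma 1.1.2.** *If $X$ satisfies (ss), then $X^\flat=(p\varphi-1)X+N(X^{\varphi=1})$ and $(X^\flat)^\flat=X^\flat$.*

*Proof.* The first formula follows from $X=X^{\varphi=1}+(\varphi-1)X$ and $N(\varphi-1)=(p\varphi-1)N$. Both of its summands lie in $(X^\flat)^\flat$, because $(p\varphi-1)X=(p\varphi-1)^2X$ and $X^{\varphi=1}\subset(p\varphi-1)X$. ∎

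**1.1.3. Cohomology** (see [Ber], [Li]). Let $\mathcal R$ be the Robba ring over $L$. We need two theorems about $(\varphi,\Gamma)$-modules over $\mathcal R$.

- *Berger* ([Ber], Théorèmes A and C). There is an exact, fully faithful, rank-preserving tensor functor $X\mapsto\mathcal M(X)\subset X\otimes\mathcal R_{\log}[1/t]$ from filtered modules to $(\varphi,\Gamma)$-modules. If $V$ is semistable, then $\mathcal M(\mathbf D_{\rm st}(V))=\mathbf D^\dagger_{\rm rig}(V)$.
- *Liu* ([Li], Theorems 1.1 and 1.2). The cohomology groups $H^0,H^1,H^2$ of a $(\varphi,\Gamma)$-module $\mathbf D$ are finite-dimensional, with Euler characteristic $-\operatorname{rank}\mathbf D$. The cup product puts $H^i(\mathbf D)$ and $H^{2-i}(\mathbf D^*(1))$ in perfect duality. For $\mathbf D=\mathbf D^\dagger_{\rm rig}(V)$ one recovers Galois cohomology, with its cup products and connecting maps.

These theorems are stated for $L=\mathbb Q_p$. One obtains the general case by viewing $L$ as a ring of endomorphisms and composing the pairings with the trace.

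Write $H^i(X)=H^i(\mathcal M(X))$. Then $H^1(X)$ classifies extensions of $\mathcal R$ by $\mathcal M(X)$, and
$$H^0(X)=\operatorname{Hom}(\mathbf 1,X)=X^\sharp\cap\operatorname{Fil}^0X,$$
$$\dim H^1(X)=\dim X+\dim H^0(X)+\dim H^0(X'). \tag{3}$$
We denote the perfect pairing $H^1(X)\times H^1(X')\to L$ by $\langle\ ,\ \rangle$. A morphism and its transpose induce adjoint maps.

**1.1.4. Local Galois cohomology** (see [BK], [Se]). If $V$ is semistable, then $H^1_f(\mathbb Q_p,V)$ and $H^1_f(\mathbb Q_p,V^*(1))$ are exact annihilators of each other ([BK], Proposition 3.8).

Let $\chi$ be the cyclotomic character. Let $\omega$ be the unramified additive character that sends the arithmetic Frobenius to $1$. Then $\omega,\log\chi$ is a basis of $H^1(\mathbf 1)=\operatorname{Hom}(G_{\mathbb Q_p},L)$. Let $\kappa:\mathbb Q_p^*\to H^1(\mathbf 1')$ be the Kummer map, and normalize the logarithm by $\log p=0$. Local class field theory gives
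$$\langle\omega,\kappa(q)\rangle=-\operatorname{ord}q,\qquad\langle\log\chi,\kappa(q)\rangle=\log q, \tag{4}$$
up to a common sign. We fix the sign of $H^2(\mathbf 1')\simeq L$ so that (4) holds.

Let $\tilde q$ be a compatible system of $p$-power roots of $q\in\mathbb Q_p^*$. Write $g\tilde q=\tilde q\,\varepsilon^{c(g)}$, so that $g\mapsto c(g)\varepsilon$ represents $\kappa(q)$. The element $u=\log[\tilde q]\in\mathbf B_{\rm st}$ satisfies
$$gu=u+c(g)t,\qquad\varphi u=pu,\qquad Nu=\operatorname{ord}q,\qquad u\equiv\log q\pmod{\operatorname{Fil}^1\mathbf B_{\rm dR}}. \tag{5}$$
This fixes the sign of $N$. Berger uses the opposite sign. That does not affect 1.1.3, since $N\mapsto-N$ is an automorphism of the tensor category of filtered modules.

### 1.2. Semistable classes

**1.2.1.** For a filtered module $X$ put
$$Z(X)=\{(y,z)\in X\times X: Ny=(p\varphi-1)z\},\qquad Z_f(X)=\{(y,z)\in Z(X): z\in NX\}.$$
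The map $\partial x=((\varphi-1)x,Nx)$ sends $X$ to $Z_f(X)$ and has kernel $X^\sharp$.

A pair $(y,z)\in Z(X)$ defines an extension $E_{y,z}=X\oplus Le$ of $\mathbf 1$ by $X$. It carries the direct sum filtration, with $e$ in degree $0$, and
$$\varphi e=e+y,\qquad Ne=z.$$
Every extension of $\mathbf 1$ by $X$ has this form, as one sees by choosing a lift $e\in\operatorname{Fil}^0$ of $1$.

Let $[y,z]\in H^1(X)$ be the class of $\mathcal M(E_{y,z})$. The map $(y,z)\mapsto[y,z]$ is functorial in $X$. Functoriality for the homotheties, the two projections and the sum $X\oplus X\to X$ shows that it is linear. Define
$$\exp(m)=[\partial m]\quad(m\in X),\qquad\nu(a)=[0,a]\quad(a\in X^{\varphi=p^{-1}}).$$
By definition,
$$\exp(m)=\nu(Nm)\qquad\text{if }\varphi m=m. \tag{6}$$

**Lemma 1.2.2.** i) *The kernel of $Z(X)\to H^1(X)$ is $\partial(\operatorname{Fil}^0X)$.*

ii) *If $\operatorname{Fil}^0X=0$, then $Z(X)\to H^1(X)$ is bijective.*

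iii) *If $X=\mathbf D_{\rm st}(V)$ with $V$ semistable, then the image of $Z_f(X)$ is $H^1_f(\mathbb Q_p,V)$.*

*Proof.* i) Since $\mathcal M$ is fully faithful, $[y,z]=0$ if and only if $E_{y,z}$ splits. A splitting is a vector $e-x$, with $x\in\operatorname{Fil}^0X$, that is fixed by $\varphi$ and killed by $N$. These conditions say that $(y,z)=\partial x$.

ii) The map is injective by i), and $H^0(X)=0$. The space $Z(X)$ is the kernel of a linear map $X\times X\to X$ whose image is $X^\flat$. So $\dim Z(X)=\dim X+\dim(X')^\sharp$ by (2). Since $\operatorname{Fil}^0X'=X'$, we have $(X')^\sharp=H^0(X')$. Now (3) gives $\dim Z(X)=\dim H^1(X)$.

iii) An extension of weakly admissible modules is weakly admissible, and so it comes from a semistable representation [CF]. Thus the $[y,z]$ are exactly the classes of semistable extensions of $L$ by $V$. The class of an extension lies in $H^1_f$ if and only if $1$ lifts to its $\mathbf D_{\rm cris}=\mathbf D_{\rm st}^{N=0}$, and such an extension is semistable. For $E_{y,z}$ the condition is that $N(e-x)=0$ for some $x\in X$, that is, $z\in NX$. ∎

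**Lemma 1.2.3.** i) *If $X$ satisfies (ss), then $Z_f(X)=\partial X\oplus(X^\sharp\times0)$.*

ii) *If $X^\flat=X$, then $Z_f(X)=Z(X)$.*

*Proof.* i) Modulo $\partial X$, an element of $Z_f(X)$ has the form $(y,0)$, and then $Ny=0$. By (ss) for $X^{N=0}$ we can write $y=(\varphi-1)x+c$ with $Nx=0$ and $c\in X^\sharp$. Thus $(y,0)=\partial x+(c,0)$. The sum is direct because $(\varphi-1)X\cap X^{\varphi=1}=0$.

ii) The operator $p\varphi-1$ is surjective on $X/NX$, hence injective. So $(p\varphi-1)z=Ny$ implies $z\in NX$. ∎

### 1.3. A reciprocity formula

An element $\alpha\in H^0(X)$ is a morphism $\mathbf 1\to X$. We write $\alpha\eta\in H^1(X)$ for the image of $\eta\in H^1(\mathbf 1)$ under it.

**Proposition 1.3.1.** *Let $\alpha,\beta\in H^0(X)$ and $x=\alpha\omega+\beta\log\chi$. For $m\in X'$ and $a\in(X')^{\varphi=p^{-1}}$ one has*
$$\langle x,\exp(m)\rangle=(\beta,m),\qquad\langle x,\nu(a)\rangle=(\alpha,a).$$

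*Proof.* The transpose of $\alpha:\mathbf 1\to X$ is the morphism $X'\to\mathbf 1'$ given by $m\mapsto(\alpha,m)$, and likewise for $\beta$. Since $\exp$ and $\nu$ are functorial, it suffices to show that $\nu(1),\exp(1)\in H^1(\mathbf 1')$ is the basis dual to $\omega,\log\chi$.

The extension with class $\kappa(q)$ is $V_q=L\varepsilon\oplus Lv$, where $gv=v+c(g)\varepsilon$. By (5), the vector
$$e=v-(u-\log q)\,t^{-1}\varepsilon$$
is Galois invariant and lies in $\operatorname{Fil}^0\mathbf D_{\rm st}(V_q)$. It satisfies
$$(\varphi-1)e=(p^{-1}-1)\log q\cdot t^{-1}\varepsilon,\qquad Ne=-\operatorname{ord}q\cdot t^{-1}\varepsilon.$$
Therefore
$$\kappa(q)=\log q\cdot\exp(1)-\operatorname{ord}q\cdot\nu(1).$$
The claim follows from (4), applied to $q=p$ and $q=1+p$. ∎

**Corollary 1.3.2.** *If $H^0(X)=X$, then $(\alpha,\beta)\mapsto\alpha\omega+\beta\log\chi$ is an isomorphism $X\times X\simeq H^1(X)$.*

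*Proof.* Here $\varphi=p^{-1}$ on $X'$, so the map is injective by Proposition 1.3.1. By (3), $\dim H^1(X)=2\dim X$. ∎

## §2. The $\mathcal L$-invariant

### 2.1. Statement of the theorem

**2.1.1.** Let $S$ be a finite set of primes containing $p$. Let $V$ be an $L$-linear representation of the Galois group $G_S$ of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. Assume that $V$ is semistable at $p$, and put $M=\mathbf D_{\rm st}(V)$.

Write $H^i_S(V)=H^i(G_S,V)$, and let $H^1_f(V)$ be the Bloch–Kato Selmer group. For $v\neq p$, the subspace $H^1_f(\mathbb Q_v,V)$ consists of the unramified classes. The Poitou–Tate sequence ([FP], Proposition II.2.2.1) begins
$$0\to H^1_f(V)\to H^1_S(V)\to\bigoplus_{v\in S}\frac{H^1(\mathbb Q_v,V)}{H^1_f(\mathbb Q_v,V)}\to H^1_f(V^*(1))^*. \tag{7}$$

Benois's first four hypotheses are the following.

**C1)** The Selmer groups $H^1_f(V)$ and $H^1_f(V^*(1))$ vanish.

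**C2)** The groups $H^0_S(V)$ and $H^0_S(V^*(1))$ vanish.

**C3)** $M$ satisfies (ss).

**C4)** No saturated subquotient of $\mathbf D^\dagger_{\rm rig}(V)$ is a non-split crystalline extension of $\mathcal R(x^{-j})$ by $\mathcal R(|x|x^k)$ with $j\geqslant0$ and $k\geqslant1$.

Here $\mathcal R(x^{-j})$ is $\mathcal M$ of the line with $\varphi=1$ and filtration jump $j$. Similarly $\mathcal R(|x|x^k)$ is $\mathcal M$ of the line with $\varphi=p^{-1}$ and jump $-k$. So C4) excludes from $M$ every two-dimensional subquotient of the form
$$La\oplus Lb,\qquad\varphi a=p^{-1}a,\quad\varphi b=b,\quad N=0,\quad\operatorname{Fil}^0=L(b-a). \tag{8}$$
This is the only way in which C4) will be used. The class of modules (8) is stable under $X\mapsto X'$.

We have quoted C4) from the published version of [Ben1]. The preprint takes $j=0$ but allows non-saturated subquotients. That version also excludes (8): lowering the jump $j$ to $0$ gives another module of the form (8), whose $(\varphi,\Gamma)$-module is a submodule of the original one.

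**2.1.2.** Let $D\subset M$ be *admissible*, which means that $D$ is stable under $\varphi$ and $N$ and that $M=D\oplus\operatorname{Fil}^0M$. Define $D_{-1}\subset D\subset D_1$ by
$$D_{-1}=D^\flat,\qquad D_1/D=(M/D)^\sharp.$$
By C3) and Lemma 1.1.2 these are the submodules of [Ben1], 2.1.4, namely
$$D_{-1}=(1-p^{-1}\varphi^{-1})D+N(D^{\varphi=1}),\qquad D_1=D+\bigl(M^{\varphi=1}\cap N^{-1}(D^{\varphi=p^{-1}})\bigr).$$
Since $\mathcal M$ is exact, $\mathcal M(D_i)=\mathbf D^\dagger_{\rm rig}(V)\cap(D_i\otimes\mathcal R_{\log}[1/t])$. This is Benois's $F_i\mathbf D^\dagger_{\rm rig}(V)$. Put
$$A=D/D_{-1},\qquad B=D_1/D,\qquad W=D_1/D_{-1}.$$
Then $\varphi=p^{-1}$ on $A$, $H^0(B)=B$, and
$$W=A\oplus W^{\varphi=1}=A\oplus\operatorname{Fil}^0W .$$
We identify the vector space $B$ with $W^{\varphi=1}$. This gives two linear maps
$$N,\ \ell:B\to A,$$
where $N$ is the monodromy of $W$ and $\ell$ is defined by $b-\ell(b)\in\operatorname{Fil}^0W$. The last hypothesis is:

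**C5)** $H^0(W')=0$ or $H^0(W)=0$.

In the notation of [Ben1], this reads $W_0=0$ or $W_1=0$.

By (1) and (2), the submodule $D^\perp\subset M'$ is admissible, and its filtration is $D_1^\perp\subset D^\perp\subset D_{-1}^\perp$. So passing from $(V,D)$ to $(V^*(1),D^\perp)$ preserves the hypotheses and exchanges $W$ and $W'$. As in [Ben1], we make this exchange if necessary and *assume from now on that $H^0(W')=0$.*

**2.1.3.** By Corollary 1.3.2, the image of a class $x\in H^1(D_1)$ in $H^1(B)$ can be written uniquely as
$$\rho_f(x)\,\omega+\rho_c(x)\log\chi,\qquad\rho_f(x),\ \rho_c(x)\in B .$$
In the Fontaine–Herr complex, $\omega=\operatorname{cl}(-1,0)$ and $\log\chi=\operatorname{cl}(0,\log\chi(\gamma))$. So these are Benois's coordinates, normalized as in the proof of his Proposition 2.2.4.

Let $H^1(D,V)\subset H^1_S(V)$ be the space of classes that are unramified at every $v\ne p$ and whose localization at $p$ comes from $H^1(D_1)$. In local formulas we use the same letter for a global class and its localization at $p$.

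**Theorem 2.1.4.** *Assume C1)–C5), with $H^0(W')=0$.*

i) *The space $H^1(D_1)$ embeds in $H^1(\mathbb Q_p,V)$, and $\rho_c:H^1(D,V)\to B$ is an isomorphism. Hence one can define*
$$\Lambda=\rho_f\circ\rho_c^{-1}\in\operatorname{End}(B),\qquad\mathcal L(V,D)=\det\Lambda .$$

ii) *Let $(x_i)$ be a basis of $H^1(D,V)$, and let $a_j\in(D^\perp)^{\varphi=p^{-1}}$ lift a basis of $B'=D^\perp/D_1^\perp$. Then*
$$\mathcal L(V,D)=\frac{\det\langle x_i,\nu(a_j)\rangle}{\det\langle x_i,\exp(a_j)\rangle}.$$

iii) *The subspace $B_0=\ker(N:B\to A)$ equals $H^0(W)$. It is killed by $\ell$ and stable under $\Lambda$, and $N$ induces an isomorphism $B/B_0\simeq A$. One has*
$$\mathcal L(V,D)=\det(N^{-1}\ell\mid B/B_0)\cdot\det(\Lambda\mid B_0).$$
*The first factor depends only on $D$ and on the restriction of $V$ to $G_{\mathbb Q_p}$.*

iv) *If $V$ is ordinary at $p$, with ordinary filtration $F^iV$, and $D=\mathbf D_{\rm st}(F^1V)$, then $\mathcal L(V,D)$ is Greenberg's invariant.*

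v) *If $V=V_f(k)$ with $f$ as in 0.1, then $\mathcal L(V,D)$ is the Fontaine–Mazur invariant $\mathcal L_{\rm FM}(f)$.*

In the notation of [Ben1], $B_0=\mathcal D_{\rm st}(W_1)$ and $B/B_0\simeq\mathcal D_{\rm st}(M_1)$. The two factors in iii) are $\mathcal L_{\rm loc}(V,D)$ and $\mathcal L_{\rm gl}(V,D)$.

### 2.2. Proof of the theorem

Until 2.2.5 the argument is local and uses only C3)–C5). Put $Y=D_1^\perp=(M/D_1)'$. Then $Y=(D^\perp)^\flat$ by (2). Lemma 1.1.2 and the admissibility of $D^\perp$ give
$$Y^\flat=Y,\qquad\operatorname{Fil}^0Y=0. \tag{9}$$

**Lemma 2.2.1.** *One has $\ell(B_0)=0$, $B_0=H^0(W)$, $N(B)=A$ and $(M')^\sharp\subset Y$.*

*Proof.* If $b\in B_0$ and $a=\ell(b)\ne0$, then $a$ and $b$ span a submodule of $W$ of the form (8), contrary to C4). So $\ell(B_0)=0$. This means that $B_0=W^\sharp$ lies in $\operatorname{Fil}^0W$, so $W^\sharp=H^0(W)$.

The same argument for $(V^*(1),D^\perp)$ gives $(W')^\sharp=H^0(W')$, which is zero. By (2), $W=W^\flat=B+N(B)$, and therefore $N(B)=A$.

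Finally, $(M')^\sharp$ annihilates $M^\flat$, which contains $D_{-1}$. So it maps to $D_{-1}^\perp/Y=W'$, and its image lies in $(W')^\sharp=0$. ∎

**Proposition 2.2.2.** *Let $x\in H^1(D_1)$, $m\in D^\perp$ and $a\in(D^\perp)^{\varphi=p^{-1}}$. For the Tate pairing between $H^1(\mathbb Q_p,V)$ and $H^1(\mathbb Q_p,V^*(1))$ one has*
$$\langle x,\exp(m)\rangle=(\rho_c(x),m),\qquad\langle x,\nu(a)\rangle=(\rho_f(x),a). \tag{10}$$

*Proof.* The classes $\exp(m)$ and $\nu(a)$ come from $H^1(D^\perp)$, and $D^\perp=(M/D)'$. So the pairings can be computed on the image of $x$ in $H^1(M/D)$. This image is $\rho_f(x)\omega+\rho_c(x)\log\chi$, with coefficients in $B=H^0(M/D)$. Apply Proposition 1.3.1 to $X=M/D$. ∎

**Proposition 2.2.3.** *The map $H^1(D_1)\to H^1(\mathbb Q_p,V)$ is injective, its image contains $H^1_f(\mathbb Q_p,V)$, and $\rho_c$ induces an isomorphism*
$$H^1(D_1)/H^1_f(\mathbb Q_p,V)\simeq B .$$

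*Proof.* Consider the exact sequence
$$H^0(M/D_1)\to H^1(D_1)\to H^1(M)\to H^1(M/D_1).$$
Its first term vanishes, because $(M/D_1)^\sharp=0$ by (2) and (9). By duality, $H^1(D_1)$ is therefore the annihilator in $H^1(M)$ of the image $U$ of $H^1(Y)\to H^1(M')$.

Put $K=\{[c,0]:c\in(M')^\sharp\}\subset H^1(M')$. By Lemma 2.2.1, $Y^\sharp=(M')^\sharp$. By (9), Lemma 1.2.2 ii) and Lemma 1.2.3 ii), we have $H^1(Y)=Z(Y)=Z_f(Y)$. Lemma 1.2.3 i) and Lemma 1.2.2 iii) now give
$$U=\exp(Y)+K,\qquad H^1_f(\mathbb Q_p,V^*(1))=\exp(M')+K .$$
Thus $\exp$ maps $M'$ onto $H^1_f(\mathbb Q_p,V^*(1))/U$.

The kernel of this map is $Y+\operatorname{Fil}^0M'$. Indeed, by Lemma 1.2.2 i), $\exp(m)\in U$ means that $\partial m=\partial n+(c,0)$ with $n\in Y+\operatorname{Fil}^0M'$ and $c\in(M')^\sharp$. The sum in Lemma 1.2.3 i) is direct, so $m-n\in\ker\partial=(M')^\sharp\subset Y$.

Since $M'=D^\perp\oplus\operatorname{Fil}^0M'$, we obtain an isomorphism
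$$\exp:\ B'=D^\perp/Y\ \xrightarrow{\ \sim\ }\ H^1_f(\mathbb Q_p,V^*(1))/U .$$
Take annihilators and use 1.1.4. We find that $H^1_f(\mathbb Q_p,V)\subset H^1(D_1)$, and that the transpose of $\exp$ is an isomorphism $H^1(D_1)/H^1_f(\mathbb Q_p,V)\simeq B$. By (10), this transpose is $\rho_c$. ∎

**Proposition 2.2.4.** *One has $N\circ\rho_f=\ell\circ\rho_c$ on $H^1(D_1)$.*

*Proof.* Let $x\in H^1(D_1)$, and let $\alpha,\beta\in D_1^{\varphi=1}$ lift $\rho_f(x)$ and $\rho_c(x)$. Choose $d\in D$ with $\beta-d\in\operatorname{Fil}^0M$. We must show that $N\alpha$ and $d$ have the same image in $A$.

By (2) the dual of $A$ is $(M'/D^\perp)^\sharp$. By C3), each of its elements lifts to a vector $m\in(M')^{\varphi=1}$, and then $Nm\in D^\perp$. Choose $d'\in D^\perp$ with $m-d'\in\operatorname{Fil}^0M'$. Since $\exp$ vanishes on $\operatorname{Fil}^0M'$, identity (6) gives
$$\nu(Nm)=\exp(m)=\exp(d')\qquad\text{in }H^1(M').$$
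Pairing with $x$ and using (10), we get $(\alpha,Nm)=(\beta,d')$.

On the other hand, $(\beta-d,m-d')=0$ and $(\beta,m)=0$ by (1), and $(d,d')=0$. Hence $(\beta,d')=-(d,m)$. It follows that
$$(N\alpha,m)=-(\alpha,Nm)=(d,m)$$
for every such $m$, as required. ∎

**2.2.5. Proof of Theorem 2.1.4.**

i) By C1), the middle map of (7) is bijective. So localization identifies $H^1(D,V)$ with $H^1(D_1)/H^1_f(\mathbb Q_p,V)$, and Proposition 2.2.3 applies.

ii) By (10), the matrices $\langle x_i,\nu(a_j)\rangle$ and $\langle x_i,\exp(a_j)\rangle$ represent $\rho_f$ and $\rho_c$ in the same pair of bases.

iii) Proposition 2.2.4 gives $N\Lambda=\ell$. By Lemma 2.2.1, $\ell$ kills $B_0=\ker N$ and $N$ is onto. So $\Lambda$ preserves $B_0$ and induces $N^{-1}\ell$ on $B/B_0$. Take determinants.

iv) We recall Greenberg's construction ([G]; see also [Ha], §1). Inertia acts on $F^iV/F^{i+1}V$ through $\chi^i$. The subspace $F^{00}V$ is defined by $F^{00}V/F^1V=H^0(\mathbb Q_p,V/F^1V)$. Greenberg takes the global classes that are unramified outside $p$ and come from $F^{00}V$ at $p$, and maps them to $\operatorname{Hom}(G_{\mathbb Q_p},F^{00}V/F^1V)$. His invariant is the determinant of the map sending their cyclotomic coordinate to their unramified coordinate. The coordinates are normalized so that a Tate curve has invariant $\log q/\operatorname{ord}q$.

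We have $H^0(\mathbb Q_p,V/F^1V)=H^0(M/D)=B$, so $D_1=\mathbf D_{\rm st}(F^{00}V)$. By 1.1.3, the map $H^1(D_1)\to H^1(B)$ is the map $H^1(\mathbb Q_p,F^{00}V)\to\operatorname{Hom}(G_{\mathbb Q_p},B)$, and Greenberg's space is $H^1(D,V)$.

The normalizations also agree. For a Tate curve, the image of this map is the annihilator of $\kappa(q)$. By (4) it is spanned by $(\log q/\operatorname{ord}q)\,\omega+\log\chi$.

v) In this case $M$ has a basis $d_1,d_2$ with
$$\varphi d_1=p^{-1}d_1,\qquad\varphi d_2=d_2,\qquad Nd_2=d_1,\qquad Nd_1=0,$$
and $\mathcal L_{\rm FM}(f)$ is defined by $\operatorname{Fil}^0M=L\,(d_2-\mathcal L_{\rm FM}(f)\,d_1)$. The only admissible submodule is $D=Ld_1$. Thus $W=M$, $A=Ld_1$ and $B=Ld_2$, and $\ell=\mathcal L_{\rm FM}(f)\,N$. Since $B_0=0$, part iii) gives $\mathcal L(V,D)=\mathcal L_{\rm FM}(f)$. ∎

**Remarks 2.2.6.** 1) In v), conditions C3)–C5) hold automatically. Proposition 2.2.4 then gives $\rho_f=\mathcal L_{\rm FM}(f)\,\rho_c$ on all of $H^1(\mathbb Q_p,V)$, and $\rho_c\neq0$ by Proposition 2.2.3. So the comparison remains valid without C1) and C2) if the invariant is read from local cohomology, as it is in the proof of [Ben1], Proposition 2.2.4. Condition C2) was not used anywhere.

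2) Both signs of $N$ occur in the literature, and changing the sign reverses the slope that defines $\mathcal L_{\rm FM}$. With the choice (5), the vector $e$ in the proof of Proposition 1.3.1 is $d_2-(\log q/\operatorname{ord}q)\,Nd_2$, where $d_2=v-u\,t^{-1}\varepsilon$. So our $\mathcal L_{\rm FM}$ is the one that extends the invariant of [MTT], as in the introduction of [Ben1].

3) The proof of Proposition 2.2.3 shows that the condition at $p$ defining $H^1(D,V)$ is orthogonality to $\exp(Y)+K$. These classes, like those in Theorem 2.1.4 ii), are classes of semistable Galois representations. Formula ii) therefore defines $\mathcal L(V,D)$ without any reference to $(\varphi,\Gamma)$-modules.

## References

[Ben1] D. Benois, *A generalization of Greenberg's $\mathcal L$-invariant*, Amer. J. Math. 133 (2011), 1573–1632; preprint arXiv:0906.2857.

[Ben2] D. Benois, *On trivial zeros of Perrin-Riou's $L$-functions*, arXiv:0906.2862.

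[Ber] L. Berger, *Équations différentielles $p$-adiques et $(\varphi,N)$-modules filtrés*, Astérisque 319 (2008), 13–38.

[BK] S. Bloch, K. Kato, *$L$-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I, Birkhäuser, 1990, 333–400.

[CF] P. Colmez, J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000), 1–43.

[Cz] P. Colmez, *Représentations triangulines de dimension 2*, Astérisque 319 (2008), 213–258.

[Di] Y. Ding, *Simple $\mathcal L$-invariants for $\mathrm{GL}_n$*, arXiv:1807.10862.

[F] J.-M. Fontaine, *Le corps des périodes $p$-adiques* and *Représentations $p$-adiques semi-stables*, Astérisque 223 (1994).

[FP] J.-M. Fontaine, B. Perrin-Riou, *Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$*, Proc. Sympos. Pure Math. 55, Part 1 (1994), 599–706.

[G] R. Greenberg, *Trivial zeros of $p$-adic $L$-functions*, Contemp. Math. 165 (1994), 149–174.

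[GS] R. Greenberg, G. Stevens, *$p$-adic $L$-functions and $p$-adic periods of modular forms*, Invent. Math. 111 (1993), 407–447.

[Ha] R. Harron, *On Greenberg's $L$-invariant of the symmetric sixth power of an ordinary cusp form*, arXiv:1007.2213.

[Li] R. Liu, *Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring*, Int. Math. Res. Not. (2008); arXiv:0711.4346.

[Mr] B. Mazur, *On monodromy invariants occurring in global arithmetic, and Fontaine's theory*, Contemp. Math. 165 (1994), 1–20.

[MTT] B. Mazur, J. Tate, J. Teitelbaum, *On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer*, Invent. Math. 84 (1986), 1–48.

[Ne] J. Nekovář, *On $p$-adic height pairings*, Séminaire de Théorie des Nombres, Paris 1990–91, Progr. Math. 108 (1993), 127–202.

[Po] J. Pottharst, *The $\mathcal L$-invariant, the dual $\mathcal L$-invariant, and families*, arXiv:1512.00930.

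[PR] B. Perrin-Riou, *Zéros triviaux des fonctions $L$ $p$-adiques, un cas particulier*, Compositio Math. 114 (1998), 37–76.

[Se] J.-P. Serre, *Local Fields*, Graduate Texts in Math. 67, Springer, 1979.

[Wu] J.-F. Wu, *On Greenberg–Benois $\mathcal L$-invariants and Fontaine–Mazur $\mathcal L$-invariants*, arXiv:2310.11098.
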